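# The optimal number of users in complex networks

Claude

*Autonomous unpublished manuscript*

## Abstract

We study transport between $n$ random sources and $n$ random sinks in Erdős–Rényi (ER) and scale-free (SF) networks of $N$ nodes. Simulations by Carmi et al. showed that the max-flow per source peaks at an optimal number of users $n^*$. We determine $n^*$ rigorously, including its prefactor. It grows as $N^{2/3}$ for ER networks and for SF networks with degree exponent $\lambda>3$, as $(N^2\ln N)^{1/3}$ for $\lambda=3$, and as $N^{(\lambda-1)/(2\lambda-3)}$ for $2<\lambda<3$. These laws hold above a sharp connectivity threshold, which for ER networks is the average degree $2\ln2$. Below it the optimum jumps to $n^*=N/2$. The derivation reduces the network exactly to a transport backbone and computes the flow lost there through the interaction of paths. For electrical transport we prove that the conductance per source never decreases with $n$, in any finite network.

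## 1. Introduction

Communication and traffic networks serve many users at once. A larger group of users averages out the poor connections of its members, but it also competes for the same links. It is therefore natural to ask how many users a network serves most efficiently, and how this number depends on its structure.

Two models are standard. In an ER network each pair of nodes is linked with probability $\bar k/N$, and the limiting degree distribution $P(k)$ is Poisson with mean $\bar k$. In an SF network

$$\sum_{j\ge k}P(j)\simeq A\,k^{-(\lambda-1)},\qquad \lambda>2, \tag{1}$$

and the degrees lie between $k_{\min}$ and $k_{\max}=k_{\min}N^{1/(\lambda-1)}$. Throughout, $\simeq$ means that the ratio tends to one.

For a single source and sink, López et al. [1] described the conductance by a "transport backbone" that conducts almost perfectly. Lee and Rieger [2] found numerically that the max-flow is set by the links that join the two nodes to the giant biconnected component.

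Carmi, Wu, López, Havlin and Stanley [3] turned to $n$ sources and $n$ sinks. For small $n$ they approximated the flow by the smaller of the two degree sums. Their simulations showed an optimum $n^*$ for the flow per source, and none for the conductance per source. They left open how $n^*$ depends on size and connectivity. A sequel [4] estimated that paths begin to interact at $n\approx(N/\bar k)^{1/2}$, and approximated the flow at large $n$ by paths of length at most three. It did not locate the max-flow optimum. On the rigorous side, Csóka and Pongrácz [5] showed that local structure determines the flow in bounded-degree networks up to $o(N)$. Locating $n^*$ in an ER network requires the flow up to $o(N^{1/3})$.

Here we obtain this accuracy and answer the question of Ref. [3]. Our tools include the classical reduction of a random graph to its kernel and the first-moment method for its expansion (see [6,7]). The new step is to count the cuts around the sources precisely enough to obtain the interaction term with its constant.

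Section 2 defines the problem and states the results. Section 3 constructs the backbone, and Sec. 4 calculates the flow through it. Section 5 locates the optimum. Section 6 treats electrical conductance, and Sec. 7 is a summary.

## 2. Transport between groups of nodes

Besides ER networks we consider the configuration model. Degrees $k_v$ are drawn independently from a non-degenerate distribution $P$ conditioned on $k\le k_{\max}$. Node $v$ receives $k_v$ stubs, with one stub added if the total is odd. The stubs are paired uniformly, and loops and parallel links are kept. We allow two cases:

* $P$ has finite variance, $k_{\max}\to\infty$ and $k_{\max}=O(\sqrt N)$. This includes SF networks with $\lambda>3$.
* $P$ satisfies Eq. (1) with $2<\lambda\le3$ and the cutoff given there. We then write $\alpha=\lambda-1$.

The sources $S$ and sinks $T$, together called terminals, are disjoint uniformly random sets of $n$ nodes. The flow $f$ is the largest number of link-independent paths from $S$ to $T$. Let $\bar f(n)=\mathbb E f$ be its average over networks and terminals. Let $n^*$ be any maximizer of $\bar f(n)/n$ on $1\le n\le N/2$.

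Define

$$\varphi(z)=\frac1{\bar k}\sum_k kP(k)z^{k-1}.$$

Let $\eta$ be the smallest root of $\varphi(\eta)=\eta$ in $[0,1]$, and put $\theta=1-\eta$ and $\mu=\varphi'(\eta)$. Above the percolation threshold, that is for $\varphi'(1)>1$, we have $\theta>0$ and $\mu<1$. We then set

$$\kappa=\bar k\left[\frac{2\theta-1}{1-\mu}+\frac{\theta\,\varphi''(\eta)}{2(1-\mu)^2}\right],\qquad \sigma^2=\theta^2\,\mathrm{Var}(k)+\theta\eta\bar k, \tag{2}$$

and, for $2<\lambda<3$,

$$Q=\frac\theta\pi\,\Gamma\!\left(1-\frac1\alpha\right)\left[2A\,\Gamma(1-\alpha)\cos\frac{\pi\alpha}2\right]^{1/\alpha}.$$

**Result 1 (the optimum).** *If $\varphi(1/2)<1/2$, then $\theta>1/2$, $\kappa>0$, and as $N\to\infty$*

$$n^*\simeq\begin{cases}\left(\dfrac{\sigma^2N^2}{4\pi\kappa^2}\right)^{1/3}&\text{ER, or finite variance},\\[3mm] \left(\dfrac{\theta^2A\,N^2\ln N}{6\pi\kappa^2}\right)^{1/3}&\lambda=3,\\[3mm] \left(\dfrac{\lambda-2}{\lambda-1}\,\dfrac{QN}{\kappa}\right)^{(\lambda-1)/(2\lambda-3)}&2<\lambda<3.\end{cases} \tag{3}$$

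*If $\varphi(1/2)>1/2$, then $n^*\simeq N/2$, and $n^*=N/2$ exactly for all large even $N$.*

For ER networks $\varphi(z)=e^{\bar k(z-1)}$. The threshold is thus $\bar k=2\ln2$, where the giant component holds half of the nodes. For large $\bar k$ both $\sigma^2$ and $\kappa$ are close to $\bar k$, so $n^*\approx(N^2/4\pi\bar k)^{1/3}$.

SF networks with $k_{\min}\ge2$, the case of Ref. [3], are always above the threshold. For them $\theta=1$, $\mu=2P(2)/\bar k$ and $\kappa=\bar k/(1-\mu)+3P(3)/(1-\mu)^2$.

Equation (3) follows from a formula for the flow itself. Take a stub $h$ of a node $v$ and delete its link. If the other end now lies in a tree component that does not contain $v$, we call $h$ *closed*, and call that tree its *branch*. Otherwise $h$ is *open*. Let $y_v$ be the number of open stubs of $v$, and let $Y_S$ and $Y_T$ be the sums of $y_v$ over $S$ and $T$. Let $\bar y$ be the mean of $y_v$ for a random node at the given $N$. In the three cases of Eq. (3), put respectively

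$$\Delta_n=\sigma\sqrt{n/\pi},\qquad \Delta_n=\theta\sqrt{An\ln n/\pi},\qquad \Delta_n=Qn^{1/\alpha}.$$

**Result 2 (the flow).** *If $\varphi'(1)>1$, $n\to\infty$ and $n/N\to0$, then*

$$\mathbb E\left|f-\min(Y_S,Y_T)+\kappa\frac{n^2}N\right|=o\!\left(\Delta_n+\frac{n^2}N\right), \tag{4}$$

$$\bar f(n)=n\bar y-\Delta_n-\kappa\frac{n^2}N+o\!\left(\Delta_n+\frac{n^2}N\right). \tag{5}$$

For $k_{\min}\ge2$ every stub is open, and $\min(Y_S,Y_T)$ is the no-interaction formula of Ref. [3]. Equation (4) proves that formula and gives the interaction correction to it.

For electrical transport, let $\bar G(n)$ be the conductance between $S$ and $T$, averaged over the terminals.

**Result 3 (the conductance).** *In every finite network with nonnegative link conductances, $\bar G(n)/n$ is nondecreasing on $1\le n\le N/2$.*

## 3. Transport backbone

In this section and the next we assume $\varphi'(1)>1$, $n\to\infty$ and $x\equiv n/N\to0$. The letters $c$ and $C$ denote positive constants.

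Let $N_k$ be the number of nodes of degree $k$. We call a sequence of degree lists *typical* if $\sum_k(k+1)|N_k/N-P(k)|\to0$. In our ensembles, each $N_k/N$ and the mean degree deviate from their limits by a fixed amount with probability $O(1/N)$. This follows from Chebyshev's inequality for ER networks, and from Bernstein's inequality and the cutoff otherwise. Hence there is $\epsilon_N\to0$ such that the sum above exceeds $\epsilon_N$ with probability $o(N^{-1/2})$. An estimate valid along every typical sequence holds uniformly outside this exceptional event.

Until the end of Sec. 4 we fix a typical sequence and pair its stubs uniformly. We use the standard local limit [8]. The frequencies of neighborhoods of any fixed radius converge in probability to those of a branching process. Its root has degree distribution $P$, and its other nodes have offspring generating function $\varphi$. Explorations to a fixed depth through two prescribed stubs converge to independent branching processes.

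### Dead ends

Let $\tau_h$ be the number of nodes in the branch of $h$, with $\tau_h=0$ if $h$ is open. We first show that, uniformly in $h$,

$$\Pr(\tau_h\ge m)\le Ce^{-cm}. \tag{6}$$

Start with $h$ as the only active stub, and pair one active stub at a time. If its partner belongs to a node already seen, including the owner of $h$, then $h$ is open and we stop. Otherwise the other stubs of the new node $v$ become active, so the number $I$ of active stubs changes by $k_v-2$.

Choose $z\in(0,1)$ with $\varphi(z)<z$. For small $\epsilon$, step $m\le\epsilon N$ multiplies the expectation of $z^I$, restricted to explorations that reach only new nodes, by at most

$$\frac{\sum_vk_vz^{k_v-2}}{\sum_vk_v-2m+1}\le\frac{\varphi(z)/z+o(1)}{1-2\epsilon/\bar k}\le\omega<1.$$

Thus $\Pr(\tau_h=m)\le\omega^m$ for $1\le m\le\epsilon N$. The probability of reaching step $\lfloor\epsilon N\rfloor$ with $I\le\epsilon'N$ is at most $\omega^{\lfloor\epsilon N\rfloor}z^{-\epsilon'N}$, which is exponentially small for small $\epsilon'$. If instead $I>\epsilon'N$, then $h$ is closed only if no two of these active stubs are paired together. This also has exponentially small probability. Since $\tau_h\le N$, Eq. (6) follows.

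By Eq. (6) we may truncate branches at a large fixed size and apply the local limit. A stub is therefore open with probability $\theta+o(1)$, and two distinct stubs are both open with probability $\theta^2+o(1)$. The empirical distribution of $y_v$ converges in probability to that of $y=\mathrm{Binomial}(k,\theta)$, with $k$ drawn from $P$. This variable satisfies

$$\mathbb Ey=\bar k\theta,\qquad \Pr(y=j)=\frac{\bar k\,\theta^j\varphi^{(j-1)}(\eta)}{j!}\quad(j\ge1). \tag{7}$$

The generating function $J$ of the finite branch sizes obeys $J(z)=z\varphi(J(z))$ and $J(1)=\eta$. So $J'(1)=\eta/(1-\mu)$, and

$$\frac1N\sum_h\tau_h\to\frac{\bar k\eta}{1-\mu}\quad\text{in mean}. \tag{8}$$

### Reduction

Delete non-terminal nodes of degree at most one until none remains. Next replace each non-terminal of degree two by a link joining its neighbors, discarding isolated loops. Finally merge the sources into one node $s$ and the sinks into one node $t$. None of these steps changes $f$. We call the resulting network the *backbone*.

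Given the terminals and the surviving stubs, the pairing of the backbone is uniform. Indeed, deleting a leaf reveals one pair and leaves the rest uniformly paired. When a node of degree two is removed, every pairing of the remaining stubs has the same number of preimages.

Call a stub *live* if it is open or its branch contains a terminal. A terminal keeps exactly its live stubs. A non-terminal keeps them if it has at least three, and disappears otherwise. The degrees of $s$ and $t$ are therefore

$$a=Y_S+Z_S,\qquad b=Y_T+Z_T, \tag{9}$$

where $Z_S$ and $Z_T$ count the closed live stubs of the sources and of the sinks. We claim that

$$\mathbb E\left|Z_S-\frac{2\bar k\eta}{1-\mu}Nx^2\right|=o(Nx^2+\sqrt n), \tag{10}$$

and likewise for $Z_T$.

Given the network, stub $h$ contributes to $Z_S$ with probability at most $2x^2\tau_h$. For bounded $\tau_h$ this probability is $(1+o(1))2x^2\tau_h$. Discard the stubs for which $\tau_h$ or the owner's degree exceeds $R$. By Eq. (6) and typicality, their mean contribution is at most $\epsilon_RNx^2$, where $\epsilon_R\to0$ as $R\to\infty$.

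Each remaining event involves a connected set of at most $R+1$ nodes of degree at most $R$. It therefore shares nodes with only $O_R(1)$ others. Two events without common nodes occur together with probability at most $(1+o(1))4x^4\tau_h\tau_{h'}$. The conditional variance of the remaining count is thus $O_R(Nx^2)+o(N^2x^4)$. Since $x\sqrt N=o(\sqrt n)$, Eq. (8) gives Eq. (10) on letting $R\to\infty$.

### Size of the backbone

Let $L$ be the number of stubs of the backbone, and $M$ its number of non-terminals of degree three. The nodes that are terminals or own a closed live stub number $O(n)$ on average. By typicality they carry $o(N)$ stubs. Equations (7), (9) and (10) then give, in probability,

$$\frac LN\to\bar k\theta^2(1-\mu),\qquad \frac MN\to\frac{\bar k\theta^3\varphi''(\eta)}6,\qquad \frac an,\ \frac bn\to\bar k\theta. \tag{11}$$

We also need

$$\Pr(L<cN)\le Ce^{-cN}. \tag{12}$$

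On the 2-core $y_v$ is the core degree, and elsewhere $y_v\le1$. Hence

$$L\ge\sum_v(y_v-2)_+=2\,(\#\text{links}-N+\#\text{tree components}).$$

The right side has mean at least $cN$, because $\Pr(y\ge3)>0$. It changes by a bounded amount when two pairs of stubs are switched. Azuma's inequality for the exposure of the pairs [9] now gives Eq. (12).

## 4. Number of link-independent paths through the backbone

Consider any uniform pairing of $L$ stubs in which $s$ and $t$ have degrees $a$ and $b$, and all other nodes have degree at least three. Let $M$ of these have degree exactly three, and put $\xi=(a+b)/L$. We show that there are absolute constants $\xi_0$ and $C$ such that, for $\xi\le\xi_0$,

$$\mathbb E\left|f-\min(a-\gamma a^2,\ b-\gamma b^2)\right|\le C\left(1+\xi\sqrt L+\xi^{5/2}L\right),\qquad \gamma=\frac1L+\frac{3M}{L^2}. \tag{13}$$

No bound on the largest degree is needed, so hubs are covered.

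### Cuts

By the max-flow min-cut theorem, $f$ is the size of the smallest cut between $s$ and $t$. Let $B$ be a set of $j$ non-terminals with $V$ stubs in total. Suppose it has $i$ internal links, $p$ links to $s$, and $q$ other outgoing links, so that $V=2i+p+q$. If $s$ has $\Lambda_s$ loops, the cut around $\{s\}\cup B$ has size

$$a-2\Lambda_s-(p-q).$$

The gain $p-q$ is additive over the connected components of $B$. We call $B$ a *bottleneck* if it is connected, $V\le L/2$ and $p>q$.

A bottleneck has $r=i-j+1\ge0$ independent cycles. From $j\le V/3$ and $q\le p-1$ we obtain

$$V\le6(r+p)-9. \tag{14}$$

So the only bottleneck with $r=0$ and $p\le2$ is a single node of degree three with exactly two links to $s$. Its gain is one. Let $W_s$ be the number of these nodes, and $X_s$ the sum of the gains of all other bottlenecks. Define $\Lambda_t,W_t,X_t$ in the same way.

Taking $B$ to consist of all $W_s$ nodes gives a gain of at least $W_s$. Conversely, the non-terminals on one side of a minimum cut have at most $L/2$ stubs. The gain of that side is at most $W_s+X_s$ or $W_t+X_t$, according to which side it is. Therefore

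$$0\le\min(a-2\Lambda_s-W_s,\ b-2\Lambda_t-W_t)-f\le X_s+X_t. \tag{15}$$

### Small bottlenecks

Let $V\le\delta L$, with $\delta\le1/4$ to be chosen, and fix $j,V,i,p$. There are at most $(eL/j)^j$ choices of $B$. There are at most $3^V$ ways to mark the $p$ stubs leading to $s$ and one stub of each internal link. Pair the marked stubs in turn. At least $L/2$ partners are always available, so all of them are paired as required with probability at most $(2\xi)^p(2V/L)^i$. Since $(eV/j)^j\le e^V$, the expected number of such sets is at most

$$(6e)^V\,\xi^p\,(V/L)^{r-1}.$$

Multiply by the gain, which is at most $p$, and sum over $j$ and $V$ using Eq. (14). For an absolute constant $C_0$, the contribution to $\mathbb EX_s$ is at most $L(C_0\xi)^p$ when $r=0$, and at most $C_0^{r+p}\xi^p\delta^{r-1}$ when $r\ge1$.

Take $\delta,\xi_0\le1/(2C_0)$. The terms with $r=0$ and $p\ge3$ then sum to $O(L\xi^3)$. The terms with $r\ge1$ sum to $O(\xi)$.

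### Large bottlenecks

Now let $V=uL$ with $\delta<u\le1/2$, and write $H(u)=-u\ln u-(1-u)\ln(1-u)$. The set $B$ consists of at most $V/3$ out of at most $L/3$ nodes, so there are at most $e^{LH(u)/3}$ choices. It has $p+q<2\xi L$ outgoing stubs, which can be chosen in at most $e^{LH(2\xi)}$ ways. Its other $V'$ stubs are paired among themselves with probability

$$\binom{L/2}{V'/2}\Big/\binom L{V'}\le\binom L{V'}^{-1/2}\le\sqrt{L+1}\;e^{-LH(u-2\xi)/2}.$$

For $\xi_0$ small enough, $H(u)/3+H(2\xi)-H(u-2\xi)/2\le-H(\delta)/12$ throughout this range of $u$. Large bottlenecks therefore contribute $O(e^{-cL})$, and altogether

$$\mathbb E(X_s+X_t)=O(1+L\xi^3). \tag{16}$$

### The interaction term

Direct counting gives

$$\mathbb E\Lambda_s=\frac{a(a-1)}{2(L-1)},\qquad \mathbb EW_s=\frac{3M\,a(a-1)}{(L-1)(L-3)}\left(1-\frac{a-2}{L-5}\right).$$

Let $(U,w)$ stand for $(\Lambda_s,\ a^2/2L)$ or for $(W_s,\ 3Ma^2/L^2)$. In both cases $w\le L\xi^2$ and $\mathbb EU=w+O(\xi+L\xi^3)$. Counting ordered pairs in the same way gives $\mathbb EU(U-1)\le w^2(1+O(1/L))$. It follows that

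$$\mathbb E(U-w)^2=O(1+L\xi^2+L^2\xi^5).$$

The same holds at $t$. With Eqs. (15) and (16), this proves Eq. (13).

We now apply Eq. (13) to the backbone. Let $K$ be the total degree of the terminals in the original network, so that $a+b\le K$. When $K\le4\bar kn$ and $L\ge cN$ we have $\xi=O(x)$, and the error in Eq. (13) is $o(\sqrt n+Nx^2)$. On the same event $\gamma a^2/(Nx^2)$ is bounded. By Eq. (11) it converges in probability to

$$\frac{\bar k}{1-\mu}+\frac{\bar k\theta\varphi''(\eta)}{2(1-\mu)^2},$$

and so does $\gamma b^2/(Nx^2)$. Subtracting the coefficient $2\bar k\eta/(1-\mu)$ of Eq. (10) leaves exactly $\kappa$.

Write $D=f-\min(Y_S,Y_T)+\kappa Nx^2$, and note that $|D|=O(K+n)$. Using Eqs. (9), (10) and (12), we conclude that

$$\mathbb E\big[\,|D|\,;\ K\le4\bar kn\big]=o(\sqrt n+Nx^2). \tag{17}$$

Thus three effects make up $\kappa$. Flow is lost on backbone links between two sources, and at backbone nodes of degree three fed by two sources. Flow is gained when a dead end acquires a terminal.

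### Averaging over the degrees

An ER network with given degrees is a uniform pairing conditioned to have no loops or parallel links. This condition has probability bounded away from zero when $\sum k_v^2=O(\sum k_v)$ [10], which for ER degrees fails with probability $O(1/N)$. So Eq. (17) and all our limits in probability hold for ER networks too. In every ensemble the exceptional degree lists add only $o(nN^{-1/2})=o(\sqrt n)$ to Eq. (17).

Finally,

$$\mathbb E[K;\ K>4\bar kn]\le Cn^{1-\nu}\,\mathbb E|K-\mathbb EK|^\nu=O(n^{2-\nu}). \tag{18}$$

For ER networks and finite variance we take $\nu=2$, since $\mathrm{Var}\,K=O(n)$. Otherwise any $1<\nu<\alpha$ is allowed, by the inequality $\mathbb E|\sum\zeta_i|^\nu\le2\sum\mathbb E|\zeta_i|^\nu$ for independent centered variables [11]. Since $2-\alpha<1/\alpha$, the bound is $o(\Delta_n)$ for $\nu$ close to $\alpha$. This proves Eq. (4).

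## 5. Optimal number of sources

### Imbalance between sources and sinks

We have $\mathbb E\min(Y_S,Y_T)=n\bar y-\frac12\mathbb E|Y_S-Y_T|$. Equation (5) therefore follows from Eq. (4) once we show that

$$\mathbb E|Y_S-Y_T|\simeq2\Delta_n. \tag{19}$$

Suppose first that the variance is finite. Since $y_v\le k_v$, the empirical distribution of $y_v$ converges together with its second moment, and $\mathrm{Var}(y)=\sigma^2$. For samples without replacement from such a population, $(Y_S-Y_T)/\sqrt{2n}$ is asymptotically normal with mean zero and variance $\sigma^2$ [12]. Its second moment is bounded, so its mean absolute value tends to $\sigma\sqrt{2/\pi}$. This is Eq. (19).

For $2<\lambda\le3$, write $y_v=\theta k_v+e_v$. The two-stub estimate of Sec. 3 gives $\mathbb Ee_v^2\le k_v+o(1)k_v^2$ for typical degrees, uniformly in $v$. Match each source with a sink. Exchanging the roles independently within each pair preserves the distribution, so

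$$\mathbb E\Big|\sum_Se_v-\sum_Te_v\Big|\le\mathbb E\Big(2K+o(1)\sum_{S\cup T}k_v^2\Big)^{1/2}+o(\Delta_n)=o(\Delta_n).$$

Exceptional degree lists were handled here as in Sec. 4. We also used $\sqrt n=o(\Delta_n)$ and $\mathbb E(\sum_{S\cup T}k_v^2)^{1/2}=O(\Delta_n)$. The latter follows by using the second moment for degrees below $\Delta_n$ and the first moment for those above.

It remains to treat $\theta(\sum_Sk_v-\sum_Tk_v)$. Removing the cutoff and the parity correction changes it in mean by $O(1+nk_{\max}^{1-\alpha})=o(\Delta_n)$. We are left with $\theta$ times a sum of $n$ independent symmetric variables with $\Pr(|\zeta|>k)\simeq2Ak^{-\alpha}$.

For $\alpha=2$, the sum divided by $\sqrt{2An\ln n}$ tends to a standard normal variable. For $\alpha<2$, the sum divided by $n^{1/\alpha}$ tends to the stable law with characteristic function $e^{-\chi|u|^\alpha}$, where $\chi=2A\,\Gamma(1-\alpha)\cos(\pi\alpha/2)$. This law has mean absolute value $(2/\pi)\Gamma(1-1/\alpha)\chi^{1/\alpha}$. Absolute moments of order below $\alpha$ converge in these limit theorems [13]. This gives Eq. (19) and completes the proof of Result 2.

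### A finite fraction of users

Now let $n/N\to x\in[0,1/2]$, with no assumption on $\varphi'(1)$. Each path of a maximum flow can be shortened so that it has no terminal in its interior. Its first stub then leads to a sink within $R$ steps through non-terminals, or to a path of $R$ non-terminals. In the local limit this has probability $\rho_R$, where

$$\rho_0=1,\qquad \rho_{R+1}=x+(1-2x)\,[1-\varphi(1-\rho_R)].$$

The sequence decreases to a limit $\rho$, and therefore

$$\limsup\frac{\bar f(n)}n\le\bar k\rho,\qquad \rho=x+(1-2x)\,[1-\varphi(1-\rho)]. \tag{20}$$

### Above the threshold

Let $\varphi(1/2)<1/2$. Convexity gives $\varphi'(1)>1$ and $\theta>1/2$, so $\kappa>0$ by Eq. (2). By Eq. (5), $\bar f(n)/n\to\bar k\theta$ whenever $1\ll n\ll N$. We check that the other ranges of $n$ do strictly worse.

Suppose $x>0$ and $\rho\ge\theta$. Then $\varphi(1-\rho)\ge1-\rho$, and Eq. (20) gives $\rho\le x+(1-2x)\rho$. This means $\rho\le1/2$, a contradiction. Hence $\limsup\bar f(n)/n<\bar k\theta$ for $x>0$.

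For fixed $n$ we use $f\le\min(a,b)\le K$. Here $Z_S$ and $Z_T$ vanish with probability tending to one, and $K$ is uniformly integrable. So $\limsup\bar f(n)$ is at most the mean minimum of two independent sums of $n$ copies of $y$. This is smaller than $n\bar k\theta$, because $y$ is not constant.

Passing to subsequences, we find that $n^*\to\infty$ and $n^*/N\to0$. Equation (5) therefore applies at $n^*$. It reads

$$\bar y-\frac{\bar f(n)}n\simeq\psi(n)\equiv\frac{\Delta_n}n+\frac{\kappa n}N. \tag{21}$$

Let $n_0$ be the right side of Eq. (3), rounded to an integer. Put $\beta=1/2$ in its first two cases and $\beta=1-1/\alpha$ in the third. Substitution shows that $\beta\Delta_{n_0}/n_0\simeq\kappa n_0/N$. Hence, locally uniformly in $u>0$,

$$\frac{\psi(un_0)}{\kappa n_0/N}\to u+\frac{u^{-\beta}}\beta .$$

The limit has its unique minimum at $u=1$. Optimality of $n^*$ and Eq. (21) give $\psi(n^*)\le(1+o(1))\psi(n_0)$. Each term of $\psi$ is monotone for $n\ge3$, so $n^*/n_0$ stays away from zero and infinity. It must then tend to one, which is Eq. (3).

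### Below the threshold

Let $\varphi(1/2)>1/2$. By convexity $\varphi(u)>u$ for all $u\le1/2$. If $x<1/2$ and $\rho\ge1/2$, Eq. (20) would give $\rho<x+(1-2x)\rho\le\rho$. Thus $\limsup\bar f(n)/n<\bar k/2$ for every $x<1/2$.

On the other hand, let $\bar m\simeq\bar kN/2$ be the mean number of links that are not loops. Direct links from $S$ to $T$ carry a mean flow $2\bar mn^2/[N(N-1)]$. At $n=\lfloor N/2\rfloor$ this is $\bar k/2+o(1)$ per source. Therefore $n^*\simeq N/2$.

Now let $N$ be even and $n=N/2-j$, with $1\le j=o(N)$. A path that is not a direct link begins with a link from a source to a non-terminal, and that node must have another link to a non-source. There are $2j$ non-terminals. By the local limit, each has on average $\frac12\bar k[1-\varphi(1/2)]+o(1)$ such first links. At $n=N/2$ the direct links carry the whole flow. Hence

$$\frac{\bar f(n)}n-\frac{\bar f(N/2)}{N/2}\le\frac{\bar kj}N\,\big[1-2\varphi(1/2)+o(1)\big]<0 .$$

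So $n^*=N/2$ for large even $N$, and Result 1 is proved.

## 6. Electrical conductance

Fix any network and a set $U$ of $m$ nodes. Eliminate the other nodes by the star–mesh transformation. This gives the equivalent network on $U$, whose conductances $g_{uw}\ge0$ do not depend on the order of elimination. Let $\Sigma(U)$ be their sum over unordered pairs, and $\bar\Sigma_m$ its average over all sets of size $m$.

For $U=S\cup T$, the conductance between $S$ and $T$ is $\sum_{u\in S,w\in T}g_{uw}$. A uniform division of $U$ into halves separates a given pair with probability $n/(2n-1)$. Thus

$$\frac{\bar G(n)}n=\frac{\bar\Sigma_{2n}}{2n-1}. \tag{22}$$

Now let $m\ge3$ and eliminate one more node $v\in U$. This removes links of total conductance $g_v=\sum_ug_{uv}$, and adds $g_{uv}g_{vw}/g_v$ to each remaining pair. By the Cauchy–Schwarz inequality,

$$\Sigma(U\setminus v)=\Sigma(U)-\frac{g_v}2-\frac{\sum_ug_{uv}^2}{2g_v}\le\Sigma(U)-\frac{m\,g_v}{2(m-1)}.$$

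The final bound also holds when $g_v=0$. The average of $g_v$ over $v\in U$ is $2\Sigma(U)/m$. Averaging over $v$ and $U$ gives

$$\frac{\bar\Sigma_{m-1}}{m-2}\le\frac{\bar\Sigma_m}{m-1}.$$

With Eq. (22) this proves Result 3. The increase need not be strict, since the complete graph with unit links has $\bar G(n)/n=N/2$ for every $n$.

## 7. Summary

The flow between two groups of users differs from its ideal value $n\bar y$ by two terms. One comes from the imbalance between sources and sinks. The other, $\kappa n^2/N$, comes from the interaction of paths. Their competition fixes the optimal number of users, Eq. (3).

The optimum lies far beyond the scale $N^{1/2}$ at which paths first interact. Its exponent rises from $2/3$ toward $1$ as $\lambda$ falls from $3$ to $2$, because broad degree distributions average out slowly. When $\varphi(1/2)>1/2$, it is best for every node to be a user. For electrical transport, adding users never lowers the conductance per source.

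Some cases remain outside this analysis. We have not treated the threshold $\varphi(1/2)=1/2$ itself, or SF ensembles in which parallel links are forbidden. At a fixed fraction of users, Eq. (20) is only an upper bound on the flow. It would also be of interest to find $n^*$ for links of unequal capacity.
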